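# There is no strongly regular graph with parameters (69,20,7,5)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is no strongly regular graph with parameters (69,20,7,5). This was the smallest parameter set for which existence was undecided. We place the Euclidean representation of such a graph in the dual of a maximal even lattice, and we count the candidates for vertices with theta series. The argument uses no computer.

## 1. Introduction

A graph is *strongly regular* with parameters $(v,k,\lambda,\mu)$ if it is $k$-regular on $v$ vertices, adjacent vertices have $\lambda$ common neighbours, and distinct nonadjacent vertices have $\mu$ common neighbours.

### Previous results

The small open cases in Brouwer's table [6] have been settled one at a time. Bondarenko, Prymak and Radchenko [5] excluded (76,30,8,14). Azarija and Marc excluded (75,32,10,16) [2] and (95,40,12,20) [3]. Gritsenko [12] constructed a graph with parameters (65,32,15,16).

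This left (69,20,7,5) as the smallest open case, followed by three cases on 85 vertices. Shpectorov and Zhao [19] excluded one of those three, (85,14,3,2). More recent work excludes (266,45,0,9) [1] and ten parameter sets with least eigenvalue $-3$ and at least 351 vertices [15, 16].

For (69,20,7,5), Brouwer and Calderbank [7] proved in 1986 that there is no quasi-symmetric 2-(24,8,7) design. The block graph of such a design would have these parameters. Their theorem does not cover graphs that do not come from a design.

### New result

**Theorem.** *There is no strongly regular graph with parameters $(69,20,7,5)$. Equivalently, there is none with the complementary parameters $(69,48,32,36)$.*

Together with the results recorded in [6], this decides existence for every parameter set with at most 84 vertices.

The block graph of a Steiner system $S(2,6,46)$ would have parameters $(69,48,32,36)$. So the theorem also gives a new proof that this system does not exist, which Houghten, Thiel, Janssen and Lam [14] showed by computer search.

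### Method and credit

As in the work of Azarija and Marc [3], an eigenvalue of large multiplicity places the vertices in a space of small dimension. In [3], a basis of that space (a star complement) confines all other vertices to a finite set of candidate vectors, with prescribed norm and inner products. One then shows that the candidates cannot accommodate the graph.

We work with a maximal even lattice, and we prescribe inner products only modulo 1. In place of a long list of star complements there are then just two discriminant forms. The first leads to the design excluded in [7]. For the second, modular forms give moment identities for the candidate set, and these play a role similar to the clique search of [3].

Maximal even overlattices and Milgram's formula were applied to tight spherical designs in [4, 18]. Akiyama [1] combined them with Venkov's identity to exclude $(266,45,0,9)$, with one branch ending in a quasi-symmetric design. Section 3 is in the same spirit. Related lattice embeddings are used for equiangular lines in [9], and short lattice vectors are related to cliques in [16]. The rootless lattice of rank 26 and determinant 3 is studied in [11], and its moment identities in [13]. Section 4 gives such identities when roots are present.

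### Conventions and quoted results

The *norm* of $u$ is $|u|^2=(u,u)$. A *root* of an even lattice is a vector of norm 2. The dual of a lattice $N$ is $N^*$. We use the following published results.

**(F1)** (Milgram [17, Appendix 4].) If $N$ is a positive definite even lattice of rank $n$, then
$$\sum_{g\in N^*/N}e^{\pi i|g|^2}=|N^*/N|^{1/2}e^{\pi in/4}.$$

**(F2)** (Venkov [8, Ch. 18].) If $R$ is the set of roots of a positive definite even unimodular lattice of rank 24, then $\sum_{\alpha\in R}(\alpha,t)^2=\frac{|R|}{12}|t|^2$ for all $t$.

**(F3)** (Conway [8, Ch. 12].) If such a lattice $\Lambda$ has no roots, then every class of $\Lambda/2\Lambda$ contains a vector of norm at most 8.

**(F4)** (Brouwer–Calderbank [7].) The Golay code, the unique binary $[24,12,8]$ code, has no family of 69 pairwise intersecting octads (words of weight 8) that covers all 24 points equally often.

We also use the transformation formula for theta series with harmonic coefficients [10, Ch. 3] and basic facts on modular forms of level one [20]. These are stated in Section 4.

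## 2. The lattice of the graph

Suppose that a graph with parameters $(69,20,7,5)$ exists. Its adjacency matrix $A$ satisfies $A^2=15I+2A+5J$, so its spectrum is $20^1,5^{23},(-3)^{45}$. Hence $A+3I-\frac13J$ is 8 times the orthogonal projection onto the 5-eigenspace.

This matrix is therefore the Gram matrix of *vertex vectors* $p_x$ spanning $V=\mathbb R^{23}$. They have norm $8/3$. For $x\ne y$, the inner product $(p_x,p_y)$ is $2/3$ if $x\sim y$ and $-1/3$ otherwise.

For $u\in V$, call the numbers $u_x=(u,p_x)$ the *values* of $u$. The vector $(u_x)_x$ lies in the 5-eigenspace of $A$, and
$$\sum_xp_x=0,\qquad \sum_xu_xp_x=8u,\qquad \sum_xu_xu'_x=8(u,u').\tag{1}$$

Put
$$L=\sum_x\mathbb Zp_x,\qquad L_0=\Big\{\sum_x c_xp_x: c_x\in\mathbb Z,\ \sum_x c_x\equiv0 \pmod 3\Big\}.$$
If $u=\sum c_xp_x$ with $\sum c_x=3m$, then $u$ has integer values, and $|u|^2=c^TAc+3\sum c_x^2-3m^2$ is even. So $L_0$ is an even lattice and $L\subset L_0^*$. The vectors of $L\setminus L_0$ have norm congruent to $2/3$ modulo 2.

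The lattice $L_0$ contains all $3p_x$ and all $p_x-p_y$. Hence the values of any $u\in L_0^*$ lie in $\frac13\mathbb Z$ and are congruent to each other modulo 1.

**Lemma 1.** *Let $0\neq u\in L_0^*$.*

*(a) If the values of $u$ are not integers, then $|u|^2\ge 23/12$. If equality holds, then $u$ or $-u$ has all its values in $\{2/3,-1/3\}$.*

*(b) If the values of $u$ are integers, then $|u|^2\ge3/2$. If equality holds, then all values lie in $\{0,\pm1\}$, and $\{x:u_x=1\}$ is a clique of size 6.*

*Proof.* (a) After a change of sign, all $u_x$ lie in $\frac23+\mathbb Z$. Then every term of
$$\sum_x(u_x+\tfrac13)(u_x-\tfrac23)=8|u|^2-\tfrac{46}3$$
is nonnegative. Both statements follow.

(b) Let $x$ have the largest value $m>0$. The values at its neighbours sum to $5m$, so at least five of them are positive. Thus $u$ has at least six positive values, and likewise at least six negative values. Hence $8|u|^2\ge12$.

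At equality there are exactly six positive and six negative values, all $\pm1$. Each vertex with value 1 is then adjacent to the other five. ∎

Fix a maximal even lattice $N$ with $L_0\subset N\subset V$. On $N^*/N$ we have the quadratic form $Q(g)=|g|^2 \bmod 2$ and the nondegenerate pairing $b(g,h)=(g,h)\bmod 1$. By maximality, $Q(g)\ne0$ whenever $g\ne0$.

**Lemma 2.** *All $p_x$ lie in one class $\bar p\in N^*/N$, of order 3. Moreover, one of the following holds.*

*(I) $N^*/N$ is cyclic of order 12, with a generator $g$ satisfying $Q(g)=23/12$.*

*(II) $N^*/N=\langle\bar p\rangle\perp\langle g_1\rangle\perp\langle g_2\rangle\perp\langle g_3\rangle$, where each $g_i$ has order 2 and $Q(g_i)=3/2$.*

*Proof.* If $u\in L_0^*$ has values in $\varepsilon+\mathbb Z$, then $8u=\sum(u_x-\varepsilon)p_x\in L$ by (1).

If $u\in N$, then $8u$ also has integer norm, so $8u\in L_0$. Then $8u_x$ and $3u_x$ are both integers, so $u_x$ is an integer. Thus $p_x\in N^*$, and the first assertion follows.

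Since $8N^*\subset L$, we have $N^*/N=\langle\bar p\rangle\perp D$ with $8D=0$. The Gauss sum of $\langle\bar p\rangle$ is $1+2e^{2\pi i/3}=i\sqrt3$. So (F1) gives
$$\sum_{g\in D}e^{\pi iQ(g)}=|D|^{1/2}e^{5\pi i/4}.\tag{2}$$
An element $g$ of order 8 would have $Q(4g)=0$. Hence $4D=0$.

Let $D[2]=\{g\in D:2g=0\}$ and $H=\{g\in D[2]:Q(g)\in\mathbb Z\}$. Then $H$ is a subgroup of index at most 2 in $D[2]$, and $2D\subset H$. Every nonzero element of $H$ has $Q=1$. So $b(g,h)=1/2$ for distinct nonzero $g,h\in H$, and bilinearity forces $|H|\le4$.

*Suppose that some $g\in D$ has order 4.* Then $2g$ is orthogonal to $H$, so $H=\{0,2g\}$ and $|D|=|D[2]|\,|2D|\le8$. Since $Q(2g)=1$, we have $Q(g)=c/4$ with $c$ odd. Thus $\langle g\rangle$ is an orthogonal summand of $D$, with Gauss sum $2e^{\pi ic/4}$.

A complementary summand of order 2 would multiply this sum by $1\pm i$, contrary to (2). Hence $D=\langle g\rangle$ and $c\equiv5\pmod 8$. The generator $\bar p+g$ gives (I).

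*Suppose that $2D=0$.* Let $n_\pm$ be the number of elements of $D$ with $Q=\pm1/2$. The sum in (2) equals $2-|H|+i(n_+-n_-)$. This forces $|H|=4$, $|D|=8$ and $n_-=3$.

Let $g_1,g_2,g_3$ be the elements with $Q=-1/2\equiv3/2$. For $i\ne j$ we have $Q(g_i+g_j)=1$, so $b(g_i,g_j)=0$. Since $b(g_i,g_i)=1/2$, the $g_i$ form an orthogonal basis of $D$. This gives (II). ∎

## 3. Case (I) is impossible

Take a vector $z$ of norm 12 orthogonal to $V$. For $g\in N^*$ representing a generator as in (I), put
$$\Lambda=(N\perp\mathbb Zz)+\mathbb Z(g+z/12).$$
This is an even unimodular lattice of rank 24. Each of its vectors has the form $u+jz/12$, where $u\in jg+N$ and $j$ is the inner product of the vector with $z$.

**We may choose $g$ so that $\Lambda$ has a root.** Suppose that $\Lambda$ has no roots. By (F3), $z\equiv w\pmod{2\Lambda}$ for some $w$ with $|w|^2\le8$. The lattice vectors $(z\pm w)/2$ are nonzero, and their norms sum to $(12+|w|^2)/2\le10$. So one of them, say $e=u+jz/12$, has norm 4. The other, $z-e$, has norm 4 or 6.

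Since $|z-e|^2=16-2j$, we get $j=6$ or $j=5$. If $j=6$, then $|u|^2=1$, contrary to Lemma 1. So $j=5$, $|u|^2=23/12$, and $u$ generates $N^*/N$. Replace $g$ by $u$. The new lattice has the root $u+z/12$.

The values of a generator $g$ are not integers, because $b$ is nondegenerate. Replacing $g$ by $-g$ if necessary, we may assume that they lie in $\frac23+\mathbb Z$.

**The roots of $\Lambda$.** A root $u+jz/12$ with $|j|=2,3,4$ would have $|u|^2=5/3,\ 5/4,\ 2/3$ respectively. In the first case the values of $u$ are not integers. So Lemma 1 excludes all three cases, and every root has $|j|\le1$.

By (F2) with $t=z$, the average of $j^2$ over the roots is 1. Hence every root has $j=\pm1$. Two distinct roots with $j=1$ are orthogonal, since otherwise their sum or difference would be a root with $j=2$ or $j=0$. By (F2) the roots span the space. So they are $\pm\alpha_1,\dots,\pm\alpha_{24}$, where the $\alpha_i=u_i+z/12$ are pairwise orthogonal.

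The sets $B\subset\{1,\dots,24\}$ with $\frac12\sum_{i\in B}\alpha_i\in\Lambda$ form a binary code. It has dimension 12 because $\Lambda$ is unimodular. Its nonzero weights are at least 8 because $\Lambda$ is even and has no further roots. So it is the Golay code.

**The octads.** Each $u_i$ lies in $g+N$ and has norm $23/12$. By Lemma 1(a), $(u_i,p_x)\in\{2/3,-1/3\}$. Thus $e_x=p_x+z/3$ satisfies $(e_x,\alpha_i)\in\{0,1\}$.

The vector $e_x$ pairs integrally with $N$, $z$ and $\alpha_1$, which generate $\Lambda$. So $e_x\in\Lambda$, and $e_x=\frac12\sum_{i\in B_x}\alpha_i$ for a codeword $B_x$. We have
$$|B_x\cap B_y|=2(e_x,e_y)=2(p_x,p_y)+\tfrac83.$$
This equals 8 if $x=y$, and 4 or 2 otherwise. By (1), each point $i$ lies in $\sum_x(e_x,\alpha_i)=23$ of the sets $B_x$. These 69 octads contradict (F4).

## 4. Moment identities in rank 26

In this section $K$ is any positive definite even lattice of rank 26 and determinant 3. Write $K^*=K\cup C\cup(-C)$, where $C$ is a nontrivial coset. We assume that all norms in $C$ lie in $\frac23+2\mathbb Z$ and are at least $8/3$. Inner products between vectors of $C$ then lie in $\frac23+\mathbb Z$.

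Let $R$ be the set of roots of $K$, and let $r=|R|$. Let $Y$ be the set of vectors of norm $8/3$ in $C$. Put
$$R_d(t)=\sum_{\beta\in R}(\beta,t)^d,\qquad Y_d(t)=\sum_{y\in Y}(y,t)^d.$$

**Lemma 3.** *For all $t\in\mathbb R^{26}$,*
$$Y_2(t)=(84+r)|t|^2-9R_2(t),\tag{3}$$
$$Y_4(t)=3R_4(t)-6|t|^2R_2(t)+(24+\tfrac r2)|t|^4,\tag{4}$$
$$Y_5(t)=\tfrac56|t|^2Y_3(t).\tag{5}$$

*Proof.* Let $P$ be a homogeneous harmonic polynomial of degree $d$. Put $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi i/3}$. Let $F_0,F_1,F_{-1}$ be the sums of $P(u)q^{|u|^2/2}$ over $K$, $C$, $-C$ respectively. Then $F_{-1}=(-1)^dF_1$, and
$$F_0=P(0)+q\sum_RP+\cdots,\qquad F_1=q^{4/3}\sum_YP+\cdots.$$
The theta transformation formula gives
$$F_j(\tau+1)=\zeta^{j^2}F_j(\tau),\qquad F_j(-1/\tau)=\frac{\tau^{13+d}}{i\sqrt3}\sum_{l=-1}^1\zeta^{jl}F_l(\tau).$$

The function $\eta^8=q^{1/3}(1-8q+\cdots)$ has no zeros in the upper half-plane. It satisfies $\eta^8(\tau+1)=\zeta\eta^8(\tau)$ and $\eta^8(-1/\tau)=\tau^4\eta^8(\tau)$. For $SL_2(\mathbb Z)$ there are no nonzero cusp forms of weight 10 or 14, and the forms of weight 10 are the multiples of $E_{10}=1-264q-\cdots$.

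*Odd $d$.* Here $F_0=0$ and $F_1(-1/\tau)=\tau^{13+d}F_1(\tau)$. So $F_1/\eta^8$ is a cusp form of weight $9+d$. Therefore
$$\sum_YP=0\qquad(d=1,5).\tag{6}$$

*Even $d$.* The pair $(F_0,F_1)$ transforms in weight $13+d$ with the matrices
$$\begin{pmatrix}1&0\\0&\zeta\end{pmatrix},\qquad\frac1{i\sqrt3}\begin{pmatrix}1&2\\1&-1\end{pmatrix}.$$
Their determinants are $\zeta$ and 1. The theta series of the root lattice $A_2$ and of a nontrivial coset in its dual form a pair
$$\theta=\big(1+6q+\cdots,\ 3q^{1/3}(1+q+\cdots)\big),$$
which transforms with the same matrices in weight 1. Its Serre derivative
$$\phi=\Big(q\frac{d}{dq}-\frac{E_2}{12}\Big)\theta=\big(-\tfrac1{12}+\cdots,\ \tfrac34q^{1/3}+\cdots\big)$$
does so in weight 3. Consequently
$$\frac{F_0\theta_1-F_1\theta_0}{\eta^8}\qquad\text{and}\qquad\frac{F_0\phi_1-F_1\phi_0}{\eta^8}$$
are modular forms for $SL_2(\mathbb Z)$ of weights $10+d$ and $12+d$. They are cusp forms when $d>0$.

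For $d=0$ the first form is $3+(3r+27-|Y|)q+\cdots$, and it must equal $3E_{10}$. For $d=2$ the second form vanishes, and for $d=4$ the first form vanishes. Comparing coefficients of $q$ gives
$$|Y|=819+3r,\qquad \sum_YP=-9\sum_RP\quad(d=2),\qquad\sum_YP=3\sum_RP\quad(d=4).\tag{7}$$

Now write $s=(u,t)$ and $m=|u|^2|t|^2$. The following polynomials in $u\in\mathbb R^{26}$ are harmonic:
$$s,\qquad s^2-\frac m{26},\qquad s^4-\frac{ms^2}5+\frac{m^2}{280},\qquad s^5-\frac{5ms^3}{16}+\frac{m^2s}{64}.$$
By (6), the first gives $Y_1=0$, and the last then gives (5). By (7), the second gives
$$Y_2+9R_2=\tfrac1{26}\big(\tfrac83|Y|+18r\big)|t|^2=(84+r)|t|^2,$$
which is (3). The third gives
$$Y_4=3R_4+\frac{|t|^2}5\Big(\frac83Y_2-6R_2\Big)-\frac{|t|^4}{280}\Big(\frac{64}9|Y|-12r\Big).$$
The two brackets equal $\frac83(84+r)|t|^2-30R_2$ and $5824+\frac{28}3r$. This yields (4). ∎

Call two vectors $u,w$ *separated* if $(u,w)=0$ and every root is orthogonal to at least one of them. For such a pair, put $t=\xi u+\xi' w$ in (4) and compare coefficients of $\xi^2\xi'^2$. This gives
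$$\sum_{y\in Y}(y,u)^2(y,w)^2=\big(8+\tfrac r6\big)|u|^2|w|^2-|u|^2R_2(w)-|w|^2R_2(u).\tag{8}$$

Finally, let $y,y'\in Y$ and $\beta\in R$. The vectors $y\pm\beta$ and $-y-y'$ lie in $C$, so they have norm at least $8/3$. Hence
$$(y,\beta)\in\{0,\pm1\},\qquad (y,y')\in\{\tfrac83,\tfrac53,\tfrac23,-\tfrac13,-\tfrac43\}.\tag{9}$$

## 5. The root system in case (II)

Assume (II), and represent each $g_i$ by a vector of $N^*$. Take pairwise orthogonal vectors $\alpha_1,\alpha_2,\alpha_3$ of norm 2, all orthogonal to $V$. Put
$$K=(N\perp\mathbb Z\alpha_1\perp\mathbb Z\alpha_2\perp\mathbb Z\alpha_3)+\sum_{i=1}^3\mathbb Z(g_i+\alpha_i/2).$$
This is an even lattice of rank 26 and determinant $24\cdot8/8^2=3$. All $p_x$ lie in one nontrivial coset $C$ of $K$ in $K^*$, and the norms in $C$ lie in $\frac23+2\mathbb Z$.

The projection to $V$ of any vector of $K^*$ lies in $N^*\subset L_0^*$. For a vector of $C$, the projection has nonintegral values, so its norm is at least $23/12$ by Lemma 1. In particular, $C$ has no vector of norm $2/3$.

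Thus Section 4 applies. The set $Y$ is our candidate set: it contains all 69 vertex vectors.

**Lemma 4.** *Every vector of $Y\cup R$ is orthogonal to at least two of $\alpha_1,\alpha_2,\alpha_3$.*

*Proof.* Inner products with the $\alpha_i$ are integers. If two of them are nonzero, then projection to $V$ lowers the norm by at least 1.

For $y\in Y$ this would leave norm at most $5/3<23/12$, which is impossible. For a root $\beta$ it would leave norm at most 1, so the projection would be zero by Lemma 1. Then $\sum_i(\beta,\alpha_i)^2=4$. But 4 is not a sum of three squares with at least two of them nonzero. ∎

The roots $\beta$ with $(\beta,\alpha_i)=1$ come in pairs $\{\beta,\alpha_i-\beta\}$. Let $\kappa_i$ be the number of pairs, so that $R_2(\alpha_i)=8+4\kappa_i$.

By Lemma 4, $\alpha_i$ and $\alpha_j$ are separated for $i\neq j$, and the left side of (8) vanishes for them. This gives $r=12(\kappa_i+\kappa_j)$. So the $\kappa_i$ have a common value $\kappa$, and
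$$r=24\kappa,\qquad R_2(\alpha_i)=8+4\kappa.\tag{10}$$
Since $\alpha_1$ is a root, $\kappa\ge1$.

For $w\in V$, put $T_i(w)=\sum_{y\in Y}(y,\alpha_i)^2(y,w)$. For $i\ne j$, substitute $t=\xi\alpha_i+\xi'\alpha_j+\xi''w$ in (5) and compare coefficients of $\xi^2\xi'^2\xi''$. By Lemma 4, the result is $0=5(T_i(w)+T_j(w))$. This holds for all three pairs, so
$$T_i(w)=0\qquad(i=1,2,3).\tag{11}$$

For a vertex $x$, let $\rho(x)$ be the number of roots $\beta$ with $(\beta,p_x)=1$. By (9), $R_2(p_x)=2\rho(x)$.

**Lemma 5.** *For every vertex $x$, the number $\rho(x)$ is even and at most $2\kappa$.*

*Proof.* Write $p=p_x$. We first show that $p$ is separated from $\alpha_1$ or from $\alpha_2$. Otherwise there are roots $\beta_1,\beta_2$ with $(\beta_i,p)=1$ and $(\beta_i,\alpha_i)\ne0$. By Lemma 4, $(\beta_1,\alpha_2)=(\beta_2,\alpha_1)=0$, so $\beta_1\neq\pm\beta_2$. If $(\beta_1,\beta_2)=\pm1$, then the root $\beta_1\mp\beta_2$ violates Lemma 4. If $(\beta_1,\beta_2)=0$, then $p-\beta_1-\beta_2$ lies in $Y$ and violates Lemma 4.

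So let $\alpha\in\{\alpha_1,\alpha_2\}$ be separated from $p$, and put $Y'=\{y\in Y:(y,\alpha)=1\}$. The reflection in $\alpha$ fixes $p$ and maps $Y'$ onto $\{y\in Y:(y,\alpha)=-1\}$. Using (10), equations (3), (11) and (8) therefore give, in turn,
$$|Y'|=48+6\kappa,\qquad\sum_{y\in Y'}(y,p)=0,\qquad\sum_{y\in Y'}(y,p)^2=\frac{32+16\kappa}3-2\rho(x).$$
It follows that
$$\sum_{y\in Y'}\big((y,p)+\tfrac13\big)\big((y,p)-\tfrac23\big)=4\kappa-2\rho(x).\tag{12}$$

No $y\in Y'$ has $(y,p)=8/3$, because $p\notin Y'$. None has $(y,p)=5/3$, because $p-y$ would then be a root orthogonal to neither $p$ nor $\alpha$. By (9), the only nonzero terms in (12) have $(y,p)=-4/3$, and each such term equals 2. Thus
$$\#\{y\in Y':(y,p)=-\tfrac43\}=2\kappa-\rho(x).$$

The map $y\mapsto\alpha-p-y$ is an involution of this set. It has no fixed point, since $|\alpha-p|^2=14/3$ while $|2y|^2=32/3$. So $2\kappa-\rho(x)$ is even and nonnegative. ∎

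**Lemma 6.** *The root system $R$ is an orthogonal union of three copies of $A_2$ and a root system $R'\subset V$ of type $A_1^3$ or $A_2$.*

*Proof.* Let $\beta_V$ be the projection of $\beta$ to $V$. By (1) and (10),
$$\sum_x\rho(x)=\frac12\sum_{\beta\in R}\sum_x(\beta,p_x)^2=4\sum_{\beta\in R}|\beta_V|^2=4\Big(2r-\frac12\sum_iR_2(\alpha_i)\Big)=168\kappa-48.$$
By Lemma 5 this is at most $69\cdot2\kappa=138\kappa$. Hence $\kappa=1$ and $r=24$.

So exactly six roots are not orthogonal to $\alpha_i$. They are $\pm\alpha_i$, $\pm\beta$ and $\pm(\alpha_i-\beta)$ for some $\beta$ with $(\beta,\alpha_i)=1$, and they form a system $A_2$.

This system is orthogonal to all other roots. Otherwise there would be a root $\beta'\perp\alpha_i$ with $(\beta',\beta)=1$. The root $\beta-\beta'$ would then have to equal $\alpha_i-\beta$, giving $|\beta'|^2=6$.

The three systems obtained in this way are distinct, because the $\alpha_i$ are pairwise orthogonal. The remaining six roots lie in $V$. A simply laced root system with six roots has type $A_1^3$ or $A_2$. ∎

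## 6. Both root systems are impossible

### 6.1. The case $R'=A_1^3$

Let $R'=\{\pm\beta_1,\pm\beta_2,\pm\beta_3\}$. By (9), each $A_2$ component contributes 0 or 2 to $\rho(x)$. Since $\rho(x)$ is even, each $p_x$ is non-orthogonal to either none or exactly two of $\beta_1,\beta_2,\beta_3$.

It follows that the eight vectors $u=\frac12(\pm\beta_1\pm\beta_2\pm\beta_3)$ have integer values. They have norm $3/2$, so by Lemma 1(b) each set $X(u)=\{x:u_x=1\}$ is a clique of size 6.

Regard these eight vectors as the corners of a cube. Give each edge $uu'$ of the cube the weight $|X(u)\cap X(u')|$. The weights have three properties.

1. *The three weights at a corner sum to 6.* If $x\in X(u)$, then $p_x$ is orthogonal to exactly one $\beta_i$. So $x\in X(u')$ for exactly one neighbouring corner $u'$.

2. *The weights of two antipodal edges sum to 4.* For an edge $uu'$, equation (1) gives $\sum_xu_xu'_x=4$. No term equals $-1$, because the root $u-u'$ has values in $\{0,\pm1\}$. So the sum equals $|X(u)\cap X(u')|+|X(-u)\cap X(-u')|$.

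3. *No weight equals 2.* If two 6-cliques meet in exactly two vertices, those vertices have at least 8 common neighbours. But $\lambda=7$.

Hence all weights lie in $\{0,1,3,4\}$, and the weights at any corner are $\{4,1,1\}$ or $\{0,3,3\}$. Adjacent corners share a weight, so they have the same type. Thus all corners have the same type. But by property 2, antipodal corners have different types. This is a contradiction.

### 6.2. The case $R'=A_2$

Now $R$ spans four mutually orthogonal planes. Let $E\subset V$ be the plane of $R'$. Let $W$ be the orthogonal complement of all four planes in $\mathbb R^{26}$, so $\dim W=18$. Write
$$R'=\{\omega_i-\omega_j:i\ne j\},\qquad \omega_1+\omega_2+\omega_3=0,$$
where $|\omega_i|^2=2/3$ and $(\omega_i,\omega_j)=-1/3$ for $i\ne j$.

**The candidates not orthogonal to $E$.** Every root $\beta$ has $R_2(\beta)=12$. For two roots in different components, the right side of (8) is $48-24-24=0$. So each $y\in Y$ has a nonzero projection on at most one of the four planes.

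By (9), a nonzero projection on $E$ is one of the vectors $\pm\omega_i$. Define
$$Z^+=\{w\in W:w+\omega_i\in Y\},\qquad Z^-=\{w\in W:w-\omega_i\in Y\}.$$
These sets do not depend on $i$, and their elements have norm 2. Equation (3) with $t=\omega_1-\omega_2$ gives $2(|Z^+|+|Z^-|)=108$, so
$$|Z^+|+|Z^-|=54.\tag{13}$$

Let $w,w'\in Z^+$ be distinct. By (9), $(w,w')$ is an integer. It is not 1, since $w-w'$ would be a root in $W$. It is not $-2$, since $(w+\omega_1,w'+\omega_2)$ would be $-7/3$. So it is $0$ or $-1$.

If $(w,w')=-1$, then $-(w+\omega_1)-(w'+\omega_2)\in Y$, so $-w-w'\in Z^+$. Call $\{w,w',-w-w'\}$ a *triple*. Any other element of $Z^+$ has nonpositive inner products with the members of the triple. These sum to zero, so they all vanish.

Thus $Z^+$ is an orthogonal union of single vectors and triples, and each triple spans a plane. As $\dim W=18$, we get $|Z^+|\le27$. The same argument applies to $Z^-$. By (13), *each of $Z^+$ and $Z^-$ consists of nine mutually orthogonal triples spanning $W$.*

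For $w\in Z^+$ it follows that $\sum_{w'\in Z^-}(w,w')^2=3|w|^2=6$. By (9), the inner products of $w$ with a triple of $Z^-$ lie in $\frac13+\mathbb Z$, and they sum to zero. Their squares therefore sum to at least $2/3$, with equality only for $\{\frac13,\frac13,-\frac23\}$. There are nine triples, so equality holds for each. Hence
$$(w,w')\in\{\tfrac13,-\tfrac23\}\qquad(w\in Z^+,\ w'\in Z^-).\tag{14}$$

**The vertices among these candidates.** Put
$$S_i^\pm=\{w\in Z^\pm: w\pm\omega_i\text{ is a vertex vector}\},\qquad\sigma_i^\pm=\sum_{w\in S_i^\pm}w.$$
By (1) and (9), each root $\omega_i-\omega_j$ has exactly 16 nonzero values. Hence $|S_i^+|+|S_i^-|=8$ for each $i$. Projecting $\sum p_x=0$ to $E$ shows that $|S_i^+|-|S_i^-|$ does not depend on $i$. So
$$|S_i^+|=a,\qquad |S_i^-|=b,\qquad a+b=8,$$
for integers $a,b$ independent of $i$.

Distinct vertex vectors have inner product $2/3$ or $-1/3$. This has two consequences.

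* Let $i\ne j$. An element of $S_i^+$ and an element of $S_j^+$ have inner product 1 or 0, and 1 was excluded above. So $S_i^+\perp S_j^+$, and likewise $S_i^-\perp S_j^-$. In particular, each triple of $Z^\pm$ meets at most one of $S_1^\pm,S_2^\pm,S_3^\pm$.

* An element of $S_i^+$ and an element of $S_i^-$ have inner product $4/3$ or $1/3$. By (14) it is $1/3$. So $(\sigma_i^+,\sigma_i^-)=ab/3$.

Apply the second identity of (1) to $u=\omega_i-\omega_j$ and project to $W$. This gives
$$\sigma_i^+-\sigma_j^+=\sigma_i^--\sigma_j^-.\tag{15}$$
So $\delta=\sigma_i^+-\sigma_i^-$ does not depend on $i$.

Let $m_i^\pm$ be the number of triples that meet $S_i^\pm$ in one or two elements. Then $|\sigma_i^\pm|^2=2m_i^\pm$ and $\sum_im_i^\pm\le9$. Taking norms in (15) gives $m_i^++m_j^+=m_i^-+m_j^-$ for all $i\neq j$. Hence $m_i^+=m_i^-$, and $|\delta|^2=4m_i^+-2ab/3$. So all six numbers $m_i^\pm$ equal a single integer $m\le3$, and
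$$|\delta|^2=4m-\tfrac23ab,\qquad(\delta,\sigma_i^\pm)=\pm\big(2m-\tfrac13ab\big).\tag{16}$$

If $a=0$ or $b=0$, then $m=0$, and a set of size 8 would be a union of triples. So $a,b\ge1$. Then no $S_i^\pm$ contains a whole triple: a triple has sum zero, yet each of its members would have inner product $1/3$ with an element of $S_i^\mp$.

Therefore $m\le a\le2m$ and $m\le b\le2m$, which forces $m\ge2$. If $m=2$, then $a=b=4$, and (16) gives $|\delta|^2<0$. So $m=3$, and $(a,b)$ is $(4,4)$, $(5,3)$ or $(3,5)$.

Add the vertex vectors with projection $\omega_1$ on $E$, and subtract those with projection $-\omega_1$. The result is $\delta+8\omega_1$. Since $3\omega_1=(\omega_1-\omega_2)+(\omega_1-\omega_3)\in K$, we obtain
$$\delta-\omega_1\in(a-b)p_x+K$$
for any vertex $x$.

* Suppose $(a,b)=(4,4)$. Then $|\delta|^2=4/3$. So $\delta-\omega_1$ is a root of $K$ that lies in none of the four planes, a contradiction.

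* Suppose $(a,b)=(5,3)$. Then $|\delta|^2=2$ and $\omega_1-\delta\in C$, so $-\delta\in Z^+$. An element of $Z^+$ lies in just one triple, so it is orthogonal to at least two of the $\sigma_i^+$. But (16) gives $(\delta,\sigma_i^+)=1$ for all $i$, a contradiction.

* Suppose $(a,b)=(3,5)$. Then $|\delta|^2=2$ and $\delta-\omega_1\in C$, so $\delta\in Z^-$. Now (16) gives $(\delta,\sigma_i^-)=-1$ for all $i$, which is a contradiction for the same reason.

So case (II) of Lemma 2 is impossible. Case (I) was excluded in Section 3, and the Theorem is proved. ∎
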